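# Exact stellar structure in the Nonminimal Derivative model: the stress-energy coupling is more sensitive than the scalar one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare Nonminimal Derivative Coupling to a scalar field (NMDC-phi, coupling $\eta$) and to the trace of the stress-energy tensor (NMDC-T, coupling $\beta$), without expanding in either coupling. We reduce the static NMDC-T equations to four exact first-order equations for any barotropic equation of state. They imply that the incompressible star does not exist for any $\beta\neq0$, and that smoothing its surface below a pressure $P_*$ allows only $|\beta|=O(P_*^{5/2})$. For self-bound matter with constant sound speed and small $\beta\ne0$, a star close to the general relativistic one exists if and only if $c_s^2<1/3$ and $\beta<0$. Its radius then grows as $|\beta|^{2/5}$, with an explicit coefficient. NMDC-phi stars depend smoothly on $\eta$, so the ordering of sensitivities found at first order is reversed.

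## 1. Introduction

Nonminimal Derivative Coupling (NMDC) is the sector of the Horndeski and Fab Four theories [1,2] in which the Einstein tensor multiplies the gradient of a scalar field. We call it NMDC-phi. With $\phi=Qt+F(r)$ it admits a Schwarzschild exterior [3], and its compact stars have been constructed numerically [4,5]. For negative coupling the scalar can become complex inside the star.

Asimakis et al. [6] replaced the scalar by the trace $T=3P-\rho$, which gives the model NMDC-T. Prasetyo, Gunara and Suroso [7] compared the two models on the incompressible star, treating NMDC-T to first order in $\beta$. They found that $\beta$ must be about 100 times larger than $\eta$ to have a comparable effect, and that $\beta<0$ raises the mass with no apparent pathology. They left the nonlinear problem open. To our knowledge, theirs is the only stellar study of NMDC-T.

Matter derivatives are known to make stellar surfaces delicate in other theories. They cause surface singularities in Palatini $f(R)$ and Born–Infeld gravity [8,9], and the Palatini junction conditions force $T$ to be continuous [10]. Backreaction on the matter can remove such problems [11,12]. We show that in NMDC-T the outcome depends on the sound speed and on the sign of $\beta$.

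Our main example is the linear equation of state (EoS)

$$\rho=\rho_s+P/c_s^2\quad(P>0),\qquad 0\le\rho\le\rho_s\quad(P=0),\tag{1}$$

with $\rho_s>0$ and $0<c_s^2\le\infty$. The incompressible star is $c_s^2=\infty$ and the bag model is $c_s^2=1/3$. The second branch fills in the density jump, as any limit of continuous equations of state does.

Section 2 proves that NMDC-phi stars exist and respond smoothly to the coupling. Section 3 derives the exact NMDC-T equations. Section 4 contains the bound on $\beta$, the nonexistence of the incompressible star, and the $|\beta|^{2/5}$ law. All results are analytic.

## 2. NMDC-phi model with linear EoS

We set $c=1$ and $2\kappa=1$, where $\kappa=1/(16\pi G)$, and write

$$ds^2=-e^{2A}dt^2+e^{2B}dr^2+r^2d\Omega^2,\qquad w=\rho+P.$$

Primes denote $d/dr$. The mass and radius of the star are $M$ and $R$.

The coupling term is $\eta G^{ab}\nabla_a\phi\nabla_b\phi$. Put $f=e^{-2B}=1-m/r$ and $q=\eta Q^2e^{-2A}$. The structure equations of Refs. [4,7], in the normalization of Ref. [7], rearrange to

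$$A'=\frac{m}{2r(r-m)},\qquad P'=-wA',\qquad m'=\frac{r^2[(1+5f)P+(1+f)\rho]}{2+r^2P-6fq}.\tag{2}$$

The scalar obeys $\eta fF'^2=r^2P/2+(1-f)q$. The condition $q_c<1/3$ at the center is known to be necessary [4,7]. For $\eta>0$ it is also sufficient.

**Proposition 1.** *For the EoS (1), every $P_c>0$ and $0\le q_c<1/3$ give a solution of (2) that reaches $P=0$ at a finite $R>2GM$. At fixed $P_c$, the functions $M$ and $R$ are smooth in $\eta Q^2$ near zero.*

*Proof.* Use $\ln r$ as time and $(r,\ m/r^3,\ (P-P_c)/r,\ (A-A_c)/r)$ as variables. The center is a hyperbolic fixed point with eigenvalues $1,-3,-1,-1$. Its unstable manifold is the regular solution, and it depends smoothly on $q_c$.

While $P>0$ and $0<f\le1$, the function $q$ does not increase. The last denominator in (2) is therefore at least $2-6q_c>0$, and $m'>0$. Also

$$A-A_c\le\int_0^{P_c}dP/w<\infty.$$

If $f$ reached zero at a finite radius, $A$ would diverge logarithmically, because $m'$ is bounded. If the solution extended to $r=\infty$, then $m'\ge\rho_sr^2/(2+r^2P_c)$ would give $A'\ge{\rm const}/r$, and $A$ would again diverge. Hence $P$ vanishes at a finite $R$.

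Since $P'(R)<0$, both $M$ and $R$ are smooth in $q_c$. With time normalized at infinity, $\eta Q^2=q_ce^{2A_c}$ is smooth in $q_c$ and has positive derivative at $q_c=0$. ∎

Thus $M$ and $R$ change by $O(\eta Q^2)$, although their limit is not the general relativistic (GR) star [4]. The same argument recovers the known existence of the GR star [13].

## 3. NMDC-T model without expansion

The action is

$$S=\int d^4x\sqrt{-g}\,\big[\kappa R^a_a+\beta G^{ab}\nabla_aT\nabla_bT\big]+S_m.\tag{3}$$

We use the field equations of Refs. [6,7], which take $L_m=P$ and $\delta T/\delta g^{ab}=-w\,n_an_b$, where $n^a$ is the fluid velocity. They read

$$G_{ab}=T_{ab}+\beta H_{ab}-\chi w\,n_an_b,\qquad \chi=4\beta\,\nabla_c(G^{cd}\nabla_dT).\tag{4}$$

Here $H_{ab}$ is the stress tensor obtained by varying $G^{ab}\nabla_aT\nabla_bT$ at fixed $T$. The last term only replaces $\rho$ by $\rho-\chi w$. Ordinary units are restored by dividing $\rho,P,T$ by $2\kappa$ and multiplying $\beta$ by $2\kappa$.

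Let a dot denote $d/dl$, where $dl=e^Bdr$. Define

$$u=\dot r,\quad a=\dot A,\quad \psi=\dot T,\quad z=\beta\psi^2,\quad U=(1+z)u,\quad V=(1+z)a,\tag{5}$$

and $W=r^2G^r{}_r=u^2+2rua-1$.

For the radial line element $N^2dl^2$, the gravitational part of (3) reduces, up to a total derivative, to

$$L=e^A\Big[N+\frac{\dot r^2+2r\dot r\dot A}{N}+\beta\dot T^2\Big(\frac{\dot r^2+2r\dot r\dot A}{N^3}-\frac1N\Big)\Big].\tag{6}$$

At $N=1$ the sources add $e^A[r^2P\,\delta N-r^2(\rho-\chi w)\,\delta A+2rP\,\delta r]$ to its variation. Varying $N$, $A$ and $r$ at fixed $T$ gives the three independent components of (4):

$$(1+3z)W=r^2P-2z,\tag{7a}$$

$$2r\dot U=1-z-Uu-r^2(\rho-\chi w),\tag{7b}$$

$$\frac{d}{dl}(U+rV)+raV=rP.\tag{7c}$$

Equation (7a) can be written $(1+3z)(3W+2)=3r^2P+2$. So $1+3z$ cannot vanish when $P\ge0$, and $z>-1/3$ on any solution connected to vacuum.

Now define

$$m=r(1-U^2),\qquad j=-\beta\psi W,\qquad y=\frac{(1+z)^2r^2P+z^2(3+z)}{1+3z}.\tag{8}$$

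Note that $y\ge0$ for either sign of $\beta$.

**Theorem 1.** *For $\beta\ne0$, $u>0$ and $z>-1/3$, the static field equations are equivalent to*

$$A'=\frac{m+ry}{2r(r-m)},\tag{9a}$$

$$m'=(1+z)r^2(\rho-\chi w)+z^2,\tag{9b}$$

$$j'+A'j=-\frac{r^2\chi}{4u},\tag{9c}$$

$$T'=\psi/u.\tag{9d}$$

*Here $u=\sqrt{1-m/r}/(1+z)$, $W$ is given by (7a), and*

$$\chi\,(\psi+2wa)=2(\dot P+wa).\tag{10}$$

*Proof.* Equation (7a) is equivalent to $1+y=(1+z)^2(1+W)=U^2+2rUV$, which is (9a). Multiplying (7b) by $1+z$ gives (9b). Equation (9c) is the definition of $\chi$, since

$$\nabla_c(G^{cd}\nabla_dT)=r^{-2}e^{-A}\frac{d}{dl}(e^A\psi W).$$

It remains to treat (7c). Put $\tilde w=(1-\chi)w$. Equations (7a) and (7b) give $2r\dot U=2ruV-r^2\tilde w+2zW$. With this relation, (7c) is equivalent to either of

$$\dot y=2rUP-V(r^2\tilde w-2zW),\tag{11}$$

$$\dot{\mathcal K}=e^A\big(\tfrac12r^2\tilde w+r^2P-zW\big),\qquad \mathcal K=r^2e^AV.\tag{12}$$

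Insert $1+y=(1+z)^2(1+W)$ in (11), divide by $1+z$, and subtract the result from the derivative of (7a). This leaves

$$r^2(\dot P+a\tilde w)=W\dot z+2z\dot W+2azW=\tfrac12r^2\chi\psi,$$

which is (10). Every step is reversible. ∎

For a barotropic EoS, $\dot P=\psi/(3-d\rho/dP)$. Away from zeros of the denominators, (10) then fixes $\chi$ algebraically, and (9) is a closed system for $(A,m,T,j)$. Unlike the expanded equations, it does not contain $d^2\rho/dP^2$. One recovers $\psi$ from $j$ wherever

$$\frac{\partial(\psi W)}{\partial\psi}=\frac{(1-3z)r^2P-6z(1+z)}{(1+3z)^2}\tag{13}$$

is nonzero. For $\beta<0$ this holds unless $r^2P=\psi=0$.

Expanding to first order gives

$$\delta A'=-\frac{\beta T'^2(2+3r^2P)}{2r},\qquad \delta P'=-w\,\delta A'+\frac{\chi}{2}\Big(\frac{d\rho}{dP}-1\Big)wA'.\tag{14}$$

The first expression agrees with Ref. [7]. The pressure correction printed there is proportional to $d\rho/dP-1$, so it lacks the term $-w\,\delta A'$.

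We now specify the boundary conditions. By a **star** we mean a solution with $u>0$ and the following properties.

1. On $0\le r<R$, the functions $\rho>0$ and $P\ge0$ are non-increasing, and $P_c>0$. The curvature is bounded at the center.
2. The exterior is Schwarzschild vacuum with $M>0$.
3. $A$, $T$, $a$, $u$ and $\psi$ are continuous everywhere, including at $r=R$. They are piecewise $C^1$ on $(0,R)$.

Condition 3 excludes thin shells. It is the natural condition here, because a jump in $T$ would put a squared delta function into $z$. Moreover, once $P(R)=0$, continuity of $a$ and $u$ already forces $\psi(R)=0$ through (7a). The configurations of Ref. [7] have a jump in $T$ and $\psi(R)\ne0$.

We write $g_s=a(R)=GM/\big(R^2\sqrt{1-2GM/R}\big)$ for the surface gravity.

## 4. Results and discussion

Throughout this section, $\tau=-T=\rho-3P$ and $\Pi=y/r^2$. By (9a), $\Pi$ plays the role that the pressure plays in GR.

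### 4.1. A bound on the coupling for any EoS

In a stiff core $T$ decreases outward, but it must return to zero at the surface. It therefore has a minimum, and the pressure at that minimum limits $\beta$.

**Theorem 2.** *Consider a star with $\psi(r_*)=0$ and $\psi>0$ on $(r_*,R)$. Let $P_*$ and $\tau_*$ be the values at $r_*$, and let $Z=A(R)-A(r_*)$.*

- *For $\beta<0$, put $\bar P=P_*$ and $\theta=1$.*
- *For $\beta>0$, put $\bar P=P_*[1+(1+Z)R^2P_*]$ and $\theta=1+\sqrt{3R^2\bar P}$, and assume $R^2\bar P\le1$.*

*If $\tau_*>6\bar P$, then*

$$|\beta|\;\tau_*^2(\tau_*-6\bar P)^2\,\big[g_s^2-(1+\theta)\bar P\big]\le\frac{64}{25\sqrt3}\,\theta R\,\bar P^{5/2}.\tag{15}$$

No smallness of $\beta$ is assumed.

*Proof.* We work on $(r_*,R)$, where $0<\tau\le\tau_*$ and $0\le P\le P_*$.

*Signs.* Equation (10) gives

$$(1-\chi)(\psi+2wa)=\psi-2\dot P>0.$$

So $\psi+2wa$ has no zero. It is positive near $R$, hence everywhere. It follows that $\tilde w>0$ and $a(r_*)\ge0$. Also

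$$r^2P-zW=\frac{(1+2z)r^2P+2z^2}{1+3z}\ge0.$$

By (12), $\mathcal K$ increases strictly, and so $a>0$. Since $w\ge\tau$,

$$\tilde w\ge\frac{\tau\psi}{\psi+2\tau a}.\tag{16}$$

*Weight of the layer.* Write $x_+=\max(x,0)$ and $\nu=\tilde w+(-2zW)_+/r^2$. Equation (11) becomes

$$\dot\Pi=-V\nu+\frac{V(2zW)_+}{r^2}+\frac{2u}{r^3}\,\frac{2z(1+z)r^2P-z^2(3+z)}{1+3z}.\tag{17}$$

For $\beta<0$ the second term vanishes and the third is non-positive.

For $\beta>0$ we have $2zW\le r^4P^2/4$, and $2zW>0$ requires $z<r^2P/2\le1/2$. The second term is therefore at most $aR^2P_*^2$. The last fraction is at most $(2zr^2P-z^2)_+\le r^4P^2$, so the third term is at most $2urP_*^2$. These two bounds integrate to at most $(1+Z)R^2P_*^2$.

Since $\Pi(r_*)=P_*$, both signs give

$$0\le\Pi\le\bar\Pi:=\bar P-\int_{l_*}^{l}V\nu\,dl.\tag{18}$$

*Bound on the gradient.* For $z\le0$, (8) gives $3z^2\le y$. For $z\ge0$ it gives $3z^2\le(1+3z)y$, so $z\le\sqrt{y/3}+y$. In both cases

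$$1+z\le\theta,\qquad \psi^2\le\frac{\theta R}{\sqrt3\,|\beta|}\,\bar\Pi^{1/2}.\tag{19}$$

*Bound on gravity.* This step adapts the classical Newtonian comparison of pressure with the square of gravity [14]. By (12),

$$\frac{d\mathcal K^2}{dl}\le r^4e^{2A}(V\nu+2VP).$$

Integrate out to $R$, using (18) and $V\le\theta a$. The increase of $\mathcal K^2$ is at most $R^4e^{2A(R)}(1+\theta)\bar P$. Since $r^2e^A\le R^2e^{A(R)}$,

$$V^2\ge V_0^2:=g_s^2-(1+\theta)\bar P.$$

We may assume that the right side is positive, since otherwise (15) is trivial.

*Conclusion.* Use (16), $|\dot\tau|=\psi$ and $2/(1+z)\le3$ to obtain

$$\tau|\dot\tau|\le\Big(\frac{\psi}{V_0}+3\tau_*\Big)\Big|\frac{d\bar\Pi}{dl}\Big|.$$

Integrating with (19) gives

$$\frac{\tau_*^2}{2}\le\frac{4}{5V_0}\Big(\frac{\theta R}{\sqrt3|\beta|}\Big)^{1/2}\bar P^{5/4}+3\tau_*\bar P,$$

which rearranges to (15). ∎

### 4.2. The incompressible star

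**Corollary.** *For the EoS (1) with $1/3\le c_s^2\le\infty$, there is no star for any $\beta\neq0$.*

*Proof.* Let $r_1$ be the edge of the region $P>0$. Both $P$ and $\rho$ are continuous, by (7a) and condition 3. Hence $\rho(r_1)=\rho_s$ and $r_1<R$. We have $\psi\le0$ inside $r_1$ and $\psi=-\dot\rho\ge0$ outside, so $\psi(r_1)=0$.

Near $R$ we have $a>0$ and $P=0$, so (10) and (11) give $\dot y\le0$. A zero of $\psi$ there would force $y=0$ out to $R$. Then $\rho$ would vanish below the surface, which is excluded.

So $\psi$ has an outermost zero $r_*\in[r_1,R)$. At this point $P_*=0$ and $\tau_*>0$, and (15) gives $\beta=0$. ∎

Theorem 2 also shows that smoothing the surface does not avoid the obstruction. Keep $\rho=\rho_s$ for $P\ge P_1$, and let $\rho(P)$ fall smoothly and concavely to zero below $P_1$. In a star with $P_c>P_1$ and $P'<0$, the point $r_*$ is where $d\rho/dP=3$. Thus $P_*\le P_1$ and $\tau_*\ge\rho_s-3P_1$. At fixed $M$ and $R$, with $Z$ bounded if $\beta>0$, we obtain

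$$|\beta|=O(P_1^{5/2}).$$

For an example, take $\beta<0$ and the density $\rho_s=1000$ MeV/fm³ of Ref. [7]. Take $R=6.7$ km and $GM/R=1/4$, which are close to a GR star of this density. In the units m²/(MeV fm⁻³)² of that paper, (15) gives:

| $P_1$ (MeV/fm³) | Necessary condition |
|---|---|
| 10 | $\lvert\beta\rvert/\kappa<3\times10^{-2}$ |
| 1 | $\lvert\beta\rvert/\kappa<5\times10^{-5}$ |

The couplings considered in Ref. [7] have $|\beta|/\kappa$ of order one.

### 4.3. Softer matter and the $|\beta|^{2/5}$ law

**Theorem 3.** *Take the EoS (1) with $0<c_s^2<1/3$.*

*(a) Let $(P_c,M_0,R_0)$ describe any GR star, with surface gravity $g_s$. For every sufficiently small $\beta<0$ there is an NMDC-T star with central pressure $P_c+O(|\beta|^{3/5})$ and mass $M_0+O(|\beta|^{3/5})$. In ordinary units its radius is*

$$R=R_0+\frac{25}{24}\sqrt{1-\frac{2GM_0}{R_0}}\left(\frac{12\,\beta^2\rho_s^3}{5\,\kappa R_0^2\,g_s}\right)^{1/5}+O(|\beta|^{3/5}).\tag{20}$$

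*(b) Fix a compact set of pairs $(M,R)$ with $0<2GM<R$. For sufficiently small $\beta>0$, no star has its mass and radius in this set.*

Choose the unit of length so that $\rho_s=1$, and put $\sigma=c_s^2/(1-3c_s^2)>0$. Then $P=\sigma(\tau-1)_+$. We call the region $\tau>1$ the core and the region $\tau<1$ the envelope. In the core, (10) gives

$$\chi=\frac{2(wa-\sigma\psi)}{\psi+2wa}.\tag{21}$$

In the envelope the same formula holds with $\sigma$ replaced by zero. Thus $-2\sigma<\chi\le1$ whenever $\psi\ge0$ and $wa>0$. Below, $C$ and $c$ denote positive constants independent of $\beta$.

*Proof of (a).* Put $b=-\beta=\delta^5$. We integrate (9) inward from surface data $(M,R)$ near $(M_0,R_0)$, and then choose these data to make the center regular. The estimates are uniform on a fixed neighborhood of $(M_0,R_0)$.

**Step 1: the envelope.** Introduce $s\in[0,1]$ and scaled variables by

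$$\tau=s^5,\qquad \psi=\delta^{-2}s^2\xi,\qquad j=\delta^4s^6J.$$

Then $z=-\delta s^4\xi^2$ and $J=2\xi^3/(1+3z)$. Equations (9c) and (9d) become

$$s\frac{dJ}{ds}=-6J+\frac5\xi\Big[\frac{r^2a}{2(\xi+2\delta^2s^3a)}+\delta^2s^3aJ\Big],\qquad s\frac{dr}{ds}=-\frac{5\delta^2s^3u}{\xi},\tag{22}$$

and $m$ follows from (9b).

Use $\ln s$ as time and $(s,\ J,\ (r-R)/s,\ (m-2GM)/s)$ as variables. There is a fixed point at $s=0$ with

$$\xi=\xi_0=(5R^2g_s/24)^{1/5},$$

and its eigenvalues are $1,-10,-1,-1$. Its unstable manifold depends smoothly on $(\delta,M,R)$, including at $\delta=0$, where $\xi\equiv\xi_0$. For small $\delta$ it therefore extends to $s=1$, with $\xi=\xi_0+O(\delta)$. At $s=0$ we have $\tau=\psi=0$, so the surface conditions hold.

Put $x=5\delta^2/(3\xi_0)$ and $u_s=\sqrt{1-2GM/R}$. At the base $r_b$ of the envelope, equations (22), (9b) and (8) give $j=O(\delta^4)$ and, up to errors $O(\delta^3)$,

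$$r_b=R-u_sx,\qquad m=2GM-\tfrac38R^2u_sx,\qquad \Pi=\frac{3\delta^2\xi_0^4}{R^2}=\tfrac38g_sx.$$

To this accuracy, $m$ and $\Pi$ equal the mass function and pressure at $r_b$ of the GR solution with mass $M$ and surface radius

$$\hat R=R-\tfrac58u_sx.\tag{23}$$

**Step 2: comparison with GR in the core.** Define

$$v=\frac{\psi}{r},\qquad k=\frac{j}{br^3}=\frac{v(P+2bv^2)}{1+3z},\qquad \epsilon=bv^2+bk,$$

and the shifted variables

$$\tilde m=r^3\tilde\mu=m-4Uwj,\qquad \tilde\Pi=\Pi+\frac{4UwA'j}{r^2}.$$

Suppose for now that $k>0$, that $\epsilon$ is small, and that $(\tilde\mu,\tilde\Pi)$ stays close to the GR functions $(m/r^3,P)$. Then $U$, $u$, $w$ and $a/r$ lie between positive constants. Since $\chi$ is bounded, $m'=O(r^2)$ and $\Pi'=O(r)$.

The shifts are chosen to cancel the $j'$ terms that arise when (9c) is used to eliminate $\chi$ from (9b) and (17). What remains is

$$\tilde m'=(1+z)r^2\rho+z^2+4j\,[UwA'-(Uw)'],$$

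$$\tilde\Pi'=-(1+z)wA'+4j\Big[\Big(\frac{UwA'}{r^2}\Big)'-\frac{UwA'^2}{r^2}\Big]+O(r\epsilon).$$

The derivative $w'=-(1+4\sigma)\psi/u$ may be large, but it enters only through $j\psi=|z|W=O(r^4\epsilon)$. Also $P=\tilde\Pi+O(r^2\epsilon)$. Hence

$$r\tilde\mu'=\rho(\tilde\Pi)-3\tilde\mu+O(\epsilon),\qquad \tilde\Pi'=-\frac{r\,w(\tilde\Pi)(\tilde\mu+\tilde\Pi)}{2(1-r^2\tilde\mu)}+O(r\epsilon),\tag{24}$$

where $\rho(\cdot)$ and $w(\cdot)$ are the linear functions given by (1). These are the GR equations with an error of order $\epsilon$.

To bound $\epsilon$, write (9c) as

$$b\,rk'=-\frac{\chi}{4u}-(3+rA')\,bk.\tag{25}$$

As $k\to0$ we have $\chi\to1$, so $k$ cannot reach zero inward. By (21) there is a constant $K$ such that $k\ge K$ implies $\chi\le-\sigma$. The right side of (25) is then at least $c$.

So, going inward, $bk$ decreases at a fixed rate in $\ln r$ whenever $k\ge K$. It starts at $O(\delta^4)$ and therefore stays $O(\delta^4)$. After a distance $O(\delta^4)$ we have $k\le K$, and this persists.

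Since $k\ge2bv^3$, we get $v=O(\delta^{-2})$ and $\epsilon=O(\delta)$. For a fixed small $r_0>0$, the integral $\int\psi\,dl$ is the bounded change of $\tau$. Therefore

$$\int_{r_0}^{r_b}\epsilon\,dr\le Cb\,(\sup\psi)\int\psi\,dl+O(\delta^4)=O(\delta^3).$$

By Gronwall's inequality, $(\tilde\mu,\tilde\Pi)$ lies within $C_0\delta^3$ of the GR solution with data $(M,\hat R)$ on $[r_0,r_b]$. These estimates improve the provisional assumptions, so by continuity the solution reaches $r_0$.

**Step 3: the center.** We use Ważewski's shooting argument [15]. Let $X$ and $Y$ be the differences between $(\tilde\mu,\tilde\Pi)$ and the functions $(m/r^3,P)$ of the given regular GR star.

For $r\le r_0$ and small $X,Y$, we have $P\ge P_c/2$ and $k\le K$. Thus $v$ is bounded and $\epsilon=O(b)$. Equation (24) gives

$$rX'=-3X+Y/c_s^2+O(b),\qquad |Y'|\le Cr\,(|X|+|Y|+b),\tag{26}$$

with $C$ independent of $r_0$. Fix $r_0$ so that $Cr_0^2\le c_s^2/4$, and put $h=2C_0\delta^3/c_s^2$.

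The GR flow maps surface data diffeomorphically to data at $r_0$, because $P'\neq0$ at the surface. Choose a curve $(M,\hat R)(\lambda)$, $|\lambda|\le2h$, whose GR solutions have $(X,Y)=(\lambda,0)$ at $r_0$. Determine $R(\lambda)$ from (23). The exact solutions then have

$$|X(r_0)-\lambda|<h,\qquad |Y(r_0)|\le c_s^2h/2.$$

While $|X|\le h$, the second relation in (26) keeps $|Y|<c_s^2h$. At $X=\pm h$, the first gives $\pm rX'\le-2h+O(b)<0$. An inward solution can therefore leave only through $X=h$ or $X=-h$, and it does so transversally.

Consider the two sets of $\lambda$ whose solutions leave on each side, counting those that start outside. They are open and disjoint, and they contain $2h$ and $-2h$ respectively. Since the interval is connected, some $\lambda$ belongs to neither. Its solution extends to $r=0$.

Along this solution $m/r^3$, $a/r$ and $\psi/r$ are bounded, and $P$ tends to $P_c+O(\delta^3)$. At fixed $b$, (25) bounds $rk'$ and hence $\psi'$. So $1-u^2=O(r^2)$, $u'=O(r)$ and $A''=O(1)$, and the curvature is bounded. Since $\psi>0$, both $\rho$ and $P$ are monotone. The solution is thus a star.

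Finally, $(M,\hat R)=(M_0,R_0)+O(\delta^3)$, and (23) gives (20). ∎

*Proof of (b).* Suppose that such a star exists. Here $\psi\ge0$, and small $y$ forces $z$ and $P$ to be small. Near the surface, (9b), (11) and (21) bound $m'$ and $y'$ uniformly in $\beta$. Hence there is an outer layer, of depth independent of $\beta$, on which $a\ge g_s/2$ and $z$ is as small as we wish. In this layer $\dot j$ is bounded and $|j|=\sqrt{\beta z}\,|W|=O(\beta^{1/2})$.

In the envelope, $\psi>0$ as in the Corollary, and $y$ is comparable to $\beta^2\psi^4$. Equation (11) gives $dy/d\tau\ge c\tau/(\psi+1)$. Integrating,

$$\beta^{-1/2}y^{5/4}+y\ge c\tau^2,\qquad\text{so}\qquad \psi\ge c\,\beta^{-2/5}\tau^{1/2}.$$

The envelope therefore has thickness $O(\beta^{2/5})$. At its base, $j\ge c\beta^{4/5}$ and the derivative (13) is negative.

Choose $K$ so that $\psi\ge K$ implies $\chi\le-\sigma$ in the core. Where $\psi\ge K$, equation (9c) gives

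$$\beta\,\frac{\partial(\psi W)}{\partial\psi}\,\dot\psi=\frac{r^2\chi}{4}+O(\beta^{1/2})+O(z)<0.$$

So (13) cannot vanish, and it stays negative inward as long as $\psi\ge K$.

If $\psi>K$ throughout the rest of the layer, (9c) changes $e^Aj$ by an amount of order one. This contradicts $j=O(\beta^{1/2})$.

Otherwise, consider the first point inward where $\psi=K$. There $z$ and $j$ are $O(\beta)$, and the sign of (13) gives $P=O(\beta)$. Since $|\dot P|\ge\sigma K$ on the way, this point lies within $O(\beta)$ of the base. Then $j=O(\beta)$ at the base, which contradicts $j\ge c\beta^{4/5}$. ∎

Physically, a negative coupling replaces the density jump by a pressureless envelope held up by the gradient term. The envelope has thickness of order $|\beta|^{2/5}$, and its density grows as the $5/3$ power of depth. No finite expansion in integer powers of $\beta$ can reproduce it. A core with $c_s^2\ge1/3$ cannot carry this envelope, because $\psi$ would have to vanish at its base.

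## 5. Conclusion

We have compared NMDC-T and NMDC-phi to all orders in their couplings. First, NMDC-T has a closed system of structure equations, (9) and (10), with no expansion. Second, the incompressible star exists in NMDC-phi throughout $0\le q_c<1/3$, but exists in NMDC-T for no nonzero $\beta$. The bound (15) extends this obstruction to smoothed surfaces. The mass increase found at first order in Ref. [7] therefore does not approximate a regular incompressible star of the full theory.

Third, within the family (1), a GR star survives a small nonzero $\beta$ exactly when $c_s^2<1/3$ and $\beta<0$. Along the family we construct, the radius changes as $|\beta|^{2/5}$, whereas an NMDC-phi star of the same matter changes by $O(\eta)$. At weak coupling NMDC-T is thus the more sensitive model, and its leading effect is on the radius rather than the mass.

These results concern the field equations of Refs. [6,7]. Another prescription for $\delta T/\delta g^{ab}$ would need its own analysis. We have not studied stability, the sign of the mass shift in Theorem 3, or existence at large $|\beta|$ for $c_s^2<1/3$.
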